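\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the classification of multi-solitons\\
for the supercritical gKdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Combet \cite{combet} showed that the solutions of the $L^2$ supercritical gKdV equation which converge in $H^1$ to a given sum of $N$ solitons form an $N$-parameter family. We give a short proof of this theorem, in which the whole family comes from a single contraction in a space of sequences. The existence of a multi-soliton is not assumed, and no compactness of approximate solutions or topological argument is needed. The main observation is that the linear estimates required by the contraction follow from the usual monotonicity formula and the smoothness of the flow in $H^1$.
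\end{abstract}

\section{Introduction}

\subsection{The generalized Korteweg-de Vries equation}

Let $p\geq 2$ be an integer. This paper concerns real solutions of
\begin{equation}\label{gkdv}\tag{gKdV}
\partial_t u+\px(\px^2u+u^p)=0,\qquad (t,x)\in\R^2 .
\end{equation}
By a solution we mean an $H^1$ solution given by the local theory of Kenig, Ponce and Vega \cite{kpv}. Two solutions that agree at one time are identified. For $c>0$, the function
\[
Q_c(x)=\left(\frac{c\,(p+1)}{2\cosh^2\left(\frac{p-1}{2}\sqrt c\,x\right)}\right)^{\frac1{p-1}}
\]
solves $Q_c''+Q_c^p=cQ_c$, and so gives rise to the solitons $Q_c(x-ct-x_0)$. In the $L^2$ supercritical range $p>5$, solitons are unstable \cite{bss}, and the linearized equation has one growing and one decaying mode \cite{pw}. The decaying mode generates a one-parameter family of solutions converging to the soliton \cite{combet1}.

\subsection{Multi-solitons}

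Fix $0<c_1<\cdots<c_N$ and $x_1,\ldots,x_N\in\R$, and put
\[
R_j(t,x)=Q_{c_j}(x-c_jt-x_j),\qquad R=\sum_{j=1}^NR_j .
\]
A \emph{multi-soliton} is a solution $u$, defined for large $t$, such that $\|u(t)-R(t)\|_{H^1}\to0$ as $t\to+\infty$. The following is known.
\begin{itemize}
\item For $p\leq5$, there is exactly one multi-soliton (Martel \cite{martel}).
\item For $p>5$, C\^ote, Martel and Merle \cite{cmm} obtained one by compactness and Brouwer's theorem. Starting from that solution, Combet \cite{combet} found all the others.
\item Combet's scheme has since been adapted to other equations \cite{combetnls,friederich}, recently by Martel and Merle \cite{mm} to the energy-critical wave equation. For the cubic Klein-Gordon equation, Chen and Jendrej \cite{cj2} gave a classification based on Strichartz estimates with moving potentials.
\end{itemize}

\subsection{Main result and outline of the paper}

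We give a new proof of the main theorem of \cite{combet}.

\begin{theo}[Combet]\label{th:main}
Let $p>5$, $N\geq2$, $0<c_1<\cdots<c_N$ and $x_1,\ldots,x_N\in\R$.
\begin{enumerate}
\item There is a family $(\varphi_A)_{A\in\R^N}$ of multi-solitons such that $\varphi_A\neq\varphi_{A'}$ whenever $A\neq A'$.
\item Every multi-soliton belongs to this family.
\end{enumerate}
Moreover, there is $\gamma>0$ such that $\|\varphi_A(t)-R(t)\|_{H^1}=O(e^{-\gamma t})$ for every $A$.
\end{theo}

The only other proof we know is the original one. It perturbs the solution of \cite{cmm} $N$ times in succession, using at each stage $H^s$ bounds on the previous solution, an energy estimate for the difference of two solutions, Brouwer's theorem and the weak continuity of the flow. A second induction then identifies the parameters of a given multi-soliton. Two observations allow us to dispense with all these steps.

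First, we work with the backward flow $\Phi$ over a fixed short time, which is a smooth map in $H^1$. Derivative loss is then no longer an issue. Taylor's formula turns the monotonicity formula for \emph{one} solution into an energy inequality for the differential of $\Phi$, and this inequality yields a normal form for the differential (Proposition \ref{pr:normal}).

Second, once the nonlinear part of $\Phi$ is truncated, any solution of the backward recursion that is given near $t=+\infty$ extends uniquely down to a \emph{fixed} time. One fixed point argument therefore parametrizes all multi-solitons, and not only those with small parameters.

The other ideas come from earlier work. The monotone functional is that of Martel \cite{martel} (see also \cite{mmt}), and rests on identities going back to Kato \cite{kato}. Its use to reduce exponential convergence to the hyperbolic modes follows \cite[Section 4.1]{combet}. The fixed point argument is the classical Lyapunov-Perron method. Chen and Jendrej \cite{cj1} derived exponential dichotomies from energy functionals, in particular for discrete backward systems, and suggested constructing multi-solitons in this way. Invariant manifolds near a single soliton of \eqref{gkdv} were constructed by Jin, Lin and Zeng \cite{jlz}.

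Besides the Cauchy theory and the linear Airy estimates of \cite{kpv1,kpv}, we quote only the spectral facts about \emph{one} soliton in Proposition \ref{pr:spec}. Section \ref{s:prel} contains the basic estimates. The two assertions of the theorem are proved in Sections \ref{s:constr} and \ref{s:class}. Our parameters differ from those of \cite{combet}; Section \ref{s:labels}, which is not needed for the theorem, recovers the latter. The smoothness of the flow is checked in the appendix.

\section{Preliminary results}\label{s:prel}

We write $\|\cdot\|$ for the $H^1$ norm and $(\cdot,\cdot)$ for the $L^2$ scalar product. For functions of $x$, the symbols $O$ and $o$ refer to $\|\cdot\|$. Estimates are asserted for $t$ large, with constants independent of $t$.

\subsection{Linearized operator}

Let $L_c=-\px^2+c-pQ_c^{p-1}$. In the next statement, the eigenfunctions are due to Pego and Weinstein \cite{pw}, and the coercivity is \cite[Lemma 1]{cmm}, after Duyckaerts and Merle \cite{dm}. The case $c=1$ is found in \cite[Section 2.1]{cmm}, with the labels $\pm$ exchanged, and the general case follows by scaling.

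\begin{prop}[\cite{pw,cmm}]\label{pr:spec}
Let $p>5$. There is $e_0>0$ such that the following holds for all $c>0$. There are nonzero smooth real functions $Y_c^\pm$, decaying exponentially with all their derivatives, such that $\px L_cY_c^\pm=\mp e_0c^{3/2}Y_c^\pm$. With $Z_c^\pm=L_cY_c^\pm$, there is $\lambda>0$ such that
\[
(L_cw,w)\geq\lambda\|w\|^2\quad\text{for all $w\in H^1$ with }(w,Z_c^+)=(w,Z_c^-)=(w,Q_c')=0 .
\]
\end{prop}

Set $Y_c^0=Q_c'$, so that $L_cY_c^0=0$ and $(Y_c^0,Z_c^\pm)=0$. Since $Y_c^\pm$ is a multiple of $\px Z_c^\pm$, we also have $(Y_c^\pm,Z_c^\pm)=0$. The number $(Y_c^+,Z_c^-)=(Y_c^-,Z_c^+)$ is not zero. Otherwise, the coercivity applied to the component of $Y_c^+$ orthogonal to $Q_c'$ would make $Y_c^+$ a multiple of $Q_c'$, which is false. We rescale $Y_c^-$ so that this number equals $1$.

\subsection{Notation for the sum of solitons}

Let $e_j=e_0c_j^{3/2}$. For $\sigma\in\{+,0,-\}=\{1,0,-1\}$, let $Y_j^\sigma(t,x)=Y_{c_j}^\sigma(x-c_jt-x_j)$, and define $Z_j^\pm$ in the same way. Then
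\begin{equation}\label{modes}
h=e^{-\sigma e_jt}Y_j^\sigma\quad\text{solves}\quad h_t+(h_{xx}+pR_j^{p-1}h)_x=0 .
\end{equation}
For $y\in\R^N$ with $|y|\leq1$, let $R^y(t,x)=\sum_jR_j(t,x+y_j)$.

The function $\psi(x)=(1+e^{\sqrt{c_1}x})^{-1}$ is decreasing, and $|\psi'''|\leq c_1|\psi'|$. For $1\leq k<N$, put $\psi_k(t,x)=\psi\big(x-\frac{c_k+c_{k+1}}2t\big)$, and define
\[
a=\frac1{c_N^2}+\sum_{k<N}\Big(\frac1{c_k^2}-\frac1{c_{k+1}^2}\Big)\psi_k,\qquad
b=\frac1{c_N}+\sum_{k<N}\Big(\frac1{c_k}-\frac1{c_{k+1}}\Big)\psi_k,\qquad
\rho=\sum_{k<N}|\px\psi_k| .
\]

Call \emph{$j$-th profile} any of the functions $R_j(t,\cdot+y_j)$, $Y_j^\sigma$, $Z_j^\pm$, or one of their $x$-derivatives of order at most $4$. Let $f$ be a $j$-th profile, and let $g$ be a $k$-th profile with $k\neq j$ or one of $a-c_j^{-2}$, $b-c_j^{-1}$, $a_x$, $\rho$. Then $f$ decays exponentially in $|x-c_jt|$, while $g$ is bounded, and is exponentially small in $t$ for $|x-c_jt|\leq\frac t4\min_k(c_{k+1}-c_k)$. We can thus fix $\gamma>0$, smaller than $e_1$ and than every $e_{j+1}-e_j$, such that
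\begin{equation}\label{inter}
\|fg\|_{L^1}+\|fg\|_{L^\infty}\leq C\eps^6,\qquad\text{where}\quad\eps=\eps(t)=e^{-\gamma t}.
\end{equation}

\subsection{The flow over a short time}

The following form of the Cauchy theory is proved in the appendix.

\begin{lem}\label{le:flow}
For every $r>0$ there is $\tau\in(0,1]$ such that, if $\|u_0\|<r$, the solution with $u(0)=u_0$ exists on $[-\tau,\tau]$. The map $u_0\mapsto u\in C([-\tau,\tau],H^1)$ is smooth on this ball, and each of its derivatives is bounded. If also $u_0\in H^4$, then $u\in C([-\tau,\tau],H^4)$, with a bound depending only on $r$ and $\|u_0\|_{H^4}$.
\end{lem}

We take $r=1+\sum_j\|Q_{c_j}\|$, fix the corresponding $\tau$, and set
\[
t^+=t+\tau,\qquad \Phi:u(0)\mapsto u(-\tau),\qquad B_t=D\Phi(R(t^+)).
\]

\begin{lem}\label{le:step}
Let $|y|\leq1$ and $\|h\|\leq\frac12$. The solution $u$ with $u(t^+)=R^y(t^+)+h$ satisfies
\begin{gather}
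\sup_{t\leq s\leq t^+}\|u(s)-R^y(s)\|\leq C(\|h\|+\eps^6),\label{lip}\\
u(t)=R^y(t)+B_th+O\big(\eps^6+(|y|+\|h\|)\|h\|\big).\label{taylor}
\end{gather}
Moreover,
\begin{equation}\label{BY}
B_tY_j^\sigma(t^+)=e^{\sigma e_j\tau}Y_j^\sigma(t)+O(\eps^2).
\end{equation}
\end{lem}

\begin{proof}
Let $v$ be smooth and bounded in $H^4$ on $[t,t^+]$, with $\|v(t^+)\|<r$, and suppose that its residual $E=v_t+(v_{xx}+v^p)_x$ is $O(\eta)$. Let $u$ be the solution with $u(t^+)=v(t^+)$. Then $w=u-v$ solves $w_t+w_{xxx}+(Vw)_x=-E$, where $V=\sum_{k<p}u^kv^{p-1-k}$ is bounded in $W^{2,\infty}$ by Lemma \ref{le:flow}. Integrating by parts gives $\big|\frac d{ds}\|w\|^2\big|\leq C\|w\|^2+C\eta\|w\|$, whence $u-v=O(\eta)$ on $[t,t^+]$.

For $v=R^y$ we may take $\eta=\eps^6$, by \eqref{inter}. This proves \eqref{lip} and \eqref{taylor} for $h=0$. The general case follows from the bounds on the first two derivatives of the flow.

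For $v(s)=R(s)+\eps(t)^2e^{\sigma e_j(t^+-s)}Y_j^\sigma(s)$ we may take $\eta=\eps^4$, by \eqref{modes} and \eqref{inter}. So $\Phi(v(t^+))=v(t)+O(\eps^4)$. Comparing with \eqref{taylor} and dividing by $\eps^2$ gives \eqref{BY}.
\end{proof}

\subsection{Monotonicity and coercivity}

Define a functional and a quadratic form on $H^1$ by
\[
W_t(u)=\int a\Big(u_x^2-\frac{2u^{p+1}}{p+1}\Big)+bu^2,\qquad
H_t(w)=\int a\big(w_x^2-pR^{p-1}w^2\big)+bw^2 .
\]
We write $H_t(\cdot,\cdot)$ for the associated bilinear form. By \eqref{inter} and the equation of $Q_{c_j}$, we have $W_t(R^y(t))=W_\infty+O(\eps^6)$ for a constant $W_\infty$ independent of $y$, and the differential of $W_t$ at $R^y(t)$ has norm $O(\eps^6)$. Hence, for $|y|\leq1$ and $\|h\|\leq1$,
\begin{equation}\label{expW}
W_t(R^y(t)+h)=W_\infty+H_t(h)+O\big(\eps^6+(|y|+\|h\|)\|h\|^2\big).
\end{equation}

\begin{lem}\label{le:mono}
There is $\delta_1>0$ such that every solution with $\|u-R\|<\delta_1$ on an interval $[t,t']$ satisfies $W_t(u(t))\leq W_{t'}(u(t'))+C\eps(t)^6$.
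\end{lem}

\begin{proof}
By density and Lemma \ref{le:flow}, we may assume that $u$ is an $H^4$ solution. Integration by parts gives
\begin{align*}
\frac d{dt}W_t(u)={}&\int(a_t+a_{xxx})u_x^2+(b_t+b_{xxx})u^2
-\int a_x\big[(u_{xx}+u^p)^2+2u_{xx}^2\big]-3\int b_xu_x^2\\
&+\int 2p\,a_xu^{p-1}u_x^2+\frac{2(p\,b_x-a_t)}{p+1}u^{p+1}.
\end{align*}
We have $a_x,b_x\leq0$ and $|a_t|+|a_x|+|b_x|\leq C\rho$. Since $\frac{c_k+c_{k+1}}2>c_1$, both $a_t+a_{xxx}$ and $b_t+b_{xxx}$ are at least $\kappa\rho$ for some $\kappa>0$. Therefore
\[
\frac d{dt}W_t(u)\geq\int\rho\,\big(\kappa-C|u|^{p-1}\big)(u_x^2+u^2).
\]
Now $|u|^{p-1}\leq C(\delta_1^{p-1}+R^{p-1})$ and $\rho R^{p-1}\leq C\eps^6$. For $\delta_1$ small, the right-hand side is thus at least $-C\eps^6$, and we integrate in time.
\end{proof}

Let $X_t$ be the space of $w\in H^1$ that are $L^2$-orthogonal to all the $Z_j^\pm(t)$ and $Y_j^0(t)$. The matrix of scalar products of $(Y_j^+,Y_j^-,Y_j^0)$ with $(Z_j^-,Z_j^+,Y_j^0)$ is constant, triangular and invertible, and products with different indices $j$ are $O(\eps^6)$. So every $w\in H^1$ has a unique decomposition
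\[
w=\sum_{j,\sigma}\beta_j^\sigma(t,w)Y_j^\sigma(t)+\Pi_tw,\qquad\Pi_tw\in X_t .
\]
The linear maps $\beta_j^\sigma(t,\cdot)$ and $\Pi_t$ are uniformly bounded, and $\beta_j^\pm(t,w)=(w,Z_j^\mp)+O(\eps^6\|w\|)$.

\begin{lem}\label{le:coer}
There is $\lambda>0$ such that, for all $w\in H^1$,
\begin{gather}
H_t(Y_j^\pm(t),w)=c_j^{-2}\beta_j^\mp(t,w)+O(\eps^6\|w\|),\label{HY}\\
H_t(w)=H_t(\Pi_tw)+2\sum_jc_j^{-2}\beta_j^+(t,w)\beta_j^-(t,w)+O(\eps^6\|w\|^2),\label{Hsplit}\\
H_t(\Pi_tw)\geq\lambda\|\Pi_tw\|^2.\label{coer}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{inter}, $H_t(Y_j^\pm,w)=c_j^{-2}(Z_j^\pm,w)+O(\eps^6\|w\|)$ and $H_t(Y_j^0,w)=O(\eps^6\|w\|)$. This gives \eqref{HY} and \eqref{Hsplit}.

If \eqref{coer} fails, there are $t_n\to+\infty$ and $w_n\in X_{t_n}$ with $\|w_n\|=1$ and $\limsup H_{t_n}(w_n)\leq0$. Along a subsequence, $w_n(\cdot+c_jt_n+x_j)$ converges weakly in $H^1$ and locally uniformly to some $w^j$, which satisfies the orthogonality conditions of Proposition \ref{pr:spec}. We have
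\[
\int aR^{p-1}w_n^2\to\sum_jc_j^{-2}\int Q_{c_j}^{p-1}(w^j)^2,\qquad
\liminf\int a(\px w_n)^2+bw_n^2\geq\sum_jc_j^{-2}\int(\px w^j)^2+c_j(w^j)^2 .
\]
For the second relation, restrict the integral to the disjoint intervals $|x-c_jt_n-x_j|\leq\ell$, use weak lower semicontinuity, and let $\ell\to\infty$. Thus $\sum_jc_j^{-2}(L_{c_j}w^j,w^j)\leq0$, and every $w^j$ vanishes. The first relation then yields $\liminf H_{t_n}(w_n)\geq\min(c_N^{-2},c_N^{-1})>0$, a contradiction.
\end{proof}

\section{Construction of a family of multi-solitons}\label{s:constr}

The construction rests on the following normal form for $B_t$, proved in Section \ref{s:normal}.

\begin{prop}\label{pr:normal}
For $t$ large, there is a linear operator $M_t$ on $H^1$ with $\|B_t-M_t\|_{H^1\to H^1}\leq C\eps$ and the following properties.
\begin{enumerate}[(i)]
\item $M_tY_j^\sigma(t^+)=e^{\sigma e_j\tau}Y_j^\sigma(t)$ for all $j,\sigma$.
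\item If $w\in X_{t^+}$, then $\beta_j^\pm(t,M_tw)=0$ for all $j$, and $H_t(\Pi_tM_tw)\leq H_{t^+}(w)$.
\end{enumerate}
\end{prop}

In particular, for every $w\in H^1$,
\begin{equation}\label{Mbeta}
\beta_j^\pm(t,M_tw)=e^{\pm e_j\tau}\beta_j^\pm(t^+,w).
\end{equation}

\subsection{The linear recursion}

For a large $T\in\tau\N$, let $I=\{t\in\tau\N:\ t\geq T\}$. For $\mu>0$, let $E_\mu$ be the Banach space of sequences $z:I\to H^1$ such that $\|z\|_\mu=\sup_{t\in I}e^{\mu t}\|z(t)\|$ is finite. Only $\mu=\gamma$ is needed for Theorem \ref{th:main}.

\begin{lem}\label{le:green}
Let $\mu>0$, $\mu\notin\{e_1,\ldots,e_N\}$. There is a linear operator $\G_\mu$ on $E_\mu$, with norm bounded independently of $T$, such that for $g\in E_\mu$ the solutions $z\in E_\mu$ of
\[
z(t)=M_tz(t^+)+g(t),\qquad t\in I,
\]
are exactly the sequences $z=\sum_{e_j>\mu}A_je^{-e_jt}Y_j^++\G_\mu g$ with $A_j\in\R$.
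\end{lem}

\begin{proof}
Let $P_tw=w-\sum_j\beta_j^+(t,w)Y_j^+(t)$, so that $P_tM_t=M_tP_{t^+}$. For $s\geq t$ in $I$, let $M(t,s)=M_tM_{t+\tau}\cdots M_{s-\tau}$, with $M(t,t)=\mathrm{Id}$. Apply these factors to $P_sw$ one at a time. The coordinates $\beta_j^+$ remain zero, and the $|\beta_j^-|$ do not increase. By (ii) and \eqref{coer}, the component in $X$ remains $O(\|w\|)$. By (i), each $\beta_j^0$ therefore changes by $O(\|w\|)$ at each step. Hence
\begin{equation}\label{growth}
\|M(t,s)P_sw\|\leq C(1+s-t)\|w\| .
\end{equation}
With sums taken over $s\in I$, define
\[
\G_\mu g(t)=\sum_{s\geq t}M(t,s)P_sg(s)+\sum_j\zeta_j(t)Y_j^+(t),\qquad
\zeta_j(t)=\begin{cases}
\phantom{-}\sum_{s\geq t}e^{e_j(s-t)}\beta_j^+(s,g(s))&\text{if }e_j<\mu,\\[2pt]
-\sum_{s<t}e^{e_j(s-t)}\beta_j^+(s,g(s))&\text{if }e_j>\mu.
\end{cases}
\]
This sequence solves the recursion, and \eqref{growth} gives $\|\G_\mu g\|_\mu\leq C_\mu\|g\|_\mu$ by summation.

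Finally, let $z\in E_\mu$ solve the recursion with $g=0$. Then $P_tz(t)=M(t,s)P_sz(s)\to0$ as $s\to+\infty$, so $P_tz(t)=0$. By \eqref{Mbeta}, $\beta_j^+(t,z(t))=A_je^{-e_jt}$ for some constant $A_j$, which must vanish if $e_j<\mu$. Conversely, such sequences are solutions by (i).
\end{proof}

\subsection{The fixed point argument}\label{s:fixed}

\begin{proof}[Proof of 1.\ of Theorem \ref{th:main}, assuming Proposition \ref{pr:normal}]
For $\delta\in(0,\frac12)$, let $\pi$ be the projection of the Hilbert space $H^1$ onto its closed ball of radius $\delta$ centered at $0$. It is $1$-Lipschitz. Set
\[
G_t(w)=\Phi\big(R(t^+)+\pi w\big)-R(t)-M_t\pi w .
\]
By \eqref{taylor}, $G_t(0)=O(\eps^6)$. Since $D\Phi(R(t^+)+w)-M_t$ has norm $O(\eps+\|w\|)$ for $\|w\|\leq\delta$,
\begin{equation}\label{Glip}
\|G_t(w)-G_t(w')\|\leq C\big(\eps+\|\pi w\|+\|\pi w'\|\big)\|w-w'\|\qquad\text{for all }w,w'\in H^1,
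\end{equation}
with $C$ independent of $\delta$. Consider the recursion
\begin{equation}\label{rec}
z(t)=M_tz(t^+)+G_t(z(t^+)),\qquad t\in I .
\end{equation}
When $\|z(t^+)\|\leq\delta$, it says precisely that $(R+z)(t)=\Phi\big((R+z)(t^+)\big)$.

Write $G[z](t)=G_t(z(t^+))$. By \eqref{Glip}, $G$ maps $E_\gamma$ to itself with Lipschitz constant at most $C(e^{-\gamma T}+2\delta)$. We fix $\delta$ small and $T$ large, so that $\G_\gamma G$ is a contraction of the whole space $E_\gamma$. For each $A\in\R^N$, there is then a unique $z_A\in E_\gamma$ such that
\[
z_A=\sum_{j=1}^NA_je^{-e_jt}Y_j^++\G_\gamma G[z_A].
\]
As $\gamma<e_1$, Lemma \ref{le:green} shows that
\begin{equation}\label{bij}
A\mapsto z_A\ \text{ is a bijection from $\R^N$ onto the set of solutions of \eqref{rec} in $E_\gamma$.}
\end{equation}

For $t$ large, depending on $A$, we have $\|z_A(t)\|\leq\delta$. From then on, the functions $(R+z_A)(t)$ are the values at the times $t\in I$ of a single solution $\varphi_A$ of \eqref{gkdv}. By \eqref{lip}, $\varphi_A(t)-R(t)=O(e^{-\gamma t})$ for all large real $t$.

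If $\varphi_A=\varphi_{A'}$, then $z_A(t)=z_{A'}(t)$ for large $t\in I$. Since \eqref{rec} determines $z(t)$ from $z(t^+)$, equality holds on all of $I$, and so $A=A'$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:normal}}\label{s:normal}

\emph{Step 1: Energy inequality for $B_t$.} Let $\|w\|=1$, and let $u$ be the solution with $u(t^+)=R(t^+)+\eps^2w$, where $\eps=\eps(t)$. By \eqref{taylor}, $u(t)=R(t)+\eps^2B_tw+O(\eps^4)$. Hence \eqref{expW} gives
\[
W_{t^+}(u(t^+))=W_\infty+\eps^4H_{t^+}(w)+O(\eps^6),\qquad
W_t(u(t))=W_\infty+\eps^4H_t(B_tw)+O(\eps^6).
\]
By \eqref{lip}, Lemma \ref{le:mono} applies on $[t,t^+]$. Dividing its conclusion by $\eps^4$ and using homogeneity, we find a constant $C_0$ such that
\begin{equation}\label{D}
D(w):=H_{t^+}(w)-H_t(B_tw)+C_0\eps^2\|w\|^2\geq0\qquad\text{for all }w\in H^1 .
\end{equation}

\emph{Step 2: Hyperbolic coordinates.} The quadratic form $D$ is nonnegative and uniformly bounded, and $D(Y_j^\pm(t^+))=O(\eps^2)$ by \eqref{BY} and \eqref{HY}. The Cauchy-Schwarz inequality for $D$ thus gives $D(Y_j^\pm(t^+),w)=O(\eps\|w\|)$. On the other hand, for $w\in X_{t^+}$, \eqref{BY} and \eqref{HY} give
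\[
D(Y_j^\pm(t^+),w)=-e^{\pm e_j\tau}c_j^{-2}\beta_j^\mp(t,B_tw)+O(\eps^2\|w\|).
\]
Therefore
\begin{equation}\label{small}
\beta_j^\pm(t,B_tw)=O(\eps\|w\|)\qquad\text{for }w\in X_{t^+}.
\end{equation}

\emph{Step 3: Conclusion.} Let $w\in X_{t^+}$. By \eqref{Hsplit}, \eqref{small} and \eqref{D}, and then by \eqref{coer}, we have for $t$ large
\[
H_t(\Pi_tB_tw)\leq H_{t^+}(w)+C\eps^2\|w\|^2\leq(1+\eps)^2H_{t^+}(w).
\]
Define $M_t$ on the $Y_j^\sigma(t^+)$ by (i), and on $X_{t^+}$ by
\[
M_tw=\sum_j\beta_j^0(t,B_tw)Y_j^0(t)+\frac1{1+\eps}\Pi_tB_tw .
\]
Then (ii) holds, and $B_t-M_t$ has norm $O(\eps)$ by \eqref{BY} and \eqref{small}.\qed

\section{Classification of multi-solitons}\label{s:class}

In this section, $u$ is an arbitrary multi-soliton. Constants may depend on $u$.

\subsection{Exponential convergence}

\begin{lem}\label{le:exp}
We have $u(t)-R(t)=O(e^{-\gamma t})$.
\end{lem}

\begin{proof}
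By \eqref{lip}, it suffices to consider $t\in\tau\N$.

\emph{Step 1: Closest sum of solitons.} Taylor's formula gives
\begin{equation}\label{shift}
R^{y'}(t)-R^y(t)=\sum_j(y_j'-y_j)Y_j^0(t)+O\big((|y|+|y'|)|y'-y|\big).
\end{equation}
Taking the coordinates $\beta_j^0$, we find $\delta_0>0$ such that
\begin{equation}\label{shift2}
|y'-y|\leq C\|R^{y'}(t)-R^y(t)\|\qquad\text{for }|y|,|y'|\leq\delta_0 .
\end{equation}
Let $y(t)$ minimize $\|u(t)-R^y(t)\|$ over $|y|\leq\delta_0$, and set
\[
w(t)=u(t)-R^{y(t)}(t),\qquad d(t)=\|w(t)\|,\qquad m(t)=\max_{j,\pm}|\beta_j^\pm(t,w(t))| .
\]
Then $d(t)\to0$, so $m(t)\to0$, and $y(t)\to0$ by \eqref{shift2}. Comparing $y(t)$ with the competitor $y_j'=y_j(t)+\beta_j^0(t,w(t))$ and using \eqref{shift}, we get
\[
d\leq\Big\|w-\sum_j\beta_j^0(t,w)Y_j^0\Big\|+o(d)\leq\|\Pi_tw\|+Cm+o(d).
\]
Since $W_{t'}(u(t'))\to W_\infty$ as $t'\to+\infty$, Lemma \ref{le:mono} gives $W_t(u(t))\leq W_\infty+C\eps^6$. By \eqref{expW}, this means that $H_t(w)\leq C\eps^6+o(d^2)$. Lemma \ref{le:coer} then yields $\|\Pi_tw\|^2\leq C(m^2+\eps^6)+o(d^2)$. Altogether,
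\begin{equation}\label{dm}
d(t)\leq C\big(m(t)+\eps^3\big).
\end{equation}

\emph{Step 2: One time step.} By \eqref{taylor} and Proposition \ref{pr:normal},
\[
u(t)=R^{y(t^+)}(t)+M_tw(t^+)+o(d(t^+))+O(\eps^6).
\]
By minimality, $d(t)\leq C(d(t^+)+\eps^6)$, and so \eqref{shift2} gives
\begin{equation}\label{dy}
|y(t^+)-y(t)|\leq C\big(d(t^+)+\eps^6\big).
\end{equation}
Using \eqref{shift} once more,
\[
w(t)=M_tw(t^+)+\sum_j\big(y_j(t^+)-y_j(t)\big)Y_j^0(t)+o(d(t^+))+O(\eps^6).
\]
The sum does not contribute to the coordinates $\beta_j^\pm$. By \eqref{Mbeta} and \eqref{dm},
\begin{equation}\label{hyp}
\beta_j^\pm(t,w(t))=e^{\pm e_j\tau}\beta_j^\pm(t^+,w(t^+))+o(m(t^+))+O(\eps^3).
\end{equation}

\emph{Step 3: Decay.} Let $\bar m(t)=\sup\{m(s):s\in\tau\N,\ s\geq t\}$. For $s\geq t^+$, we estimate $\beta_j^+(s,w(s))$ by \eqref{hyp} between $s-\tau$ and $s$, and $\beta_j^-(s,w(s))$ by \eqref{hyp} between $s$ and $s+\tau$. This gives
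\[
\bar m(t^+)\leq\big(e^{-e_1\tau}+o(1)\big)\bar m(t)+C\eps^3 .
\]
As $\gamma<e_1$, the sequence $q(t)=e^{\gamma t}\bar m(t)$ satisfies $q(t^+)\leq\theta q(t)+C$ for large $t$, with $\theta<1$. It is therefore bounded, and $d(t)=O(\eps)$ by \eqref{dm}. Summing \eqref{dy} from $t$ to $+\infty$ gives $y(t)=O(\eps)$, and the lemma follows.
\end{proof}

\subsection{Identification of the solution}

\begin{proof}[Proof of 2.\ of Theorem \ref{th:main}]
Keep $\delta$ and $T$ as fixed in Section \ref{s:fixed}. Choose $T_1\in I$ such that $u$ is defined and $\|u-R\|\leq\delta$ on $[T_1,+\infty)$. The sequence $z(t)=u(t)-R(t)$ solves \eqref{rec} for $t\geq T_1$. At the finitely many earlier times in $I$, \emph{define} $z(t)$ by \eqref{rec}; this is possible because $G_t$ is defined on all of $H^1$. By Lemma \ref{le:exp}, $z\in E_\gamma$. By \eqref{bij}, $z=z_A$ for some $A\in\R^N$, and hence $u=\varphi_A$.
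\end{proof}

\subsection{Asymptotic meaning of the parameters}\label{s:labels}

In \cite{combet}, multi-solitons are labelled by the leading terms of their differences. That description also follows from Lemma \ref{le:green}.

\begin{prop}\label{pr:labels}
Let $v$ be a multi-soliton. For every $j$ and every $\alpha\in\R$, there is a multi-soliton $u$ such that
\begin{equation}\label{asym}
u(t)-v(t)=\alpha e^{-e_jt}Y_j^+(t)+O\big(e^{-(e_j+\gamma)t}\big).
\end{equation}
Conversely, every multi-soliton $u\neq v$ satisfies \eqref{asym} for some $j$ and some $\alpha\neq0$.
\end{prop}

\begin{proof}
It suffices to obtain \eqref{asym} for $t\in\tau\N$. Indeed, the proof of \eqref{BY} applies uniformly to all time steps in $[0,\tau]$, and with Lemmas \ref{le:flow} and \ref{le:exp} it carries \eqref{asym} to the intermediate times. Below, $T$ is increased as needed, and $z=v-R\in E_\gamma$.

Let $\mu=e_j+\gamma$. We look for $h=\alpha e^{-e_jt}Y_j^++k$ with $k=\G_\mu(G[z+h]-G[z])$. On the ball $\|k\|_\mu\leq e^{\gamma T}$ we have $\|h(t)\|\leq Ce^{-e_jt}$. By \eqref{Glip}, the right-hand side then has norm at most $C$ in $E_\mu$ and is $Ce^{-\gamma T}$-Lipschitz in $k$, with $C$ independent of $T$. For $T$ large, there is a fixed point. Then $z+h$ solves \eqref{rec} and defines the required $u$.

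Conversely, $h=u-v$ solves $h(t)=M_th(t^+)+g(t)$ with $\|g(t)\|\leq C\eps\|h(t^+)\|$. Since $\Phi$ is Lipschitz and $h(T)\neq0$, the number $\mu_*=\sup\{\mu:h\in E_\mu\}$ is finite. Take $\mu\in(\mu_*,\mu_*+\gamma)$ different from every $e_i$. Then $g\in E_\mu$, and $h-\G_\mu g\in E_\gamma$ solves the homogeneous recursion. Thus $h=\sum_iA_ie^{-e_it}Y_i^++O(e^{-\mu t})$. As $h\notin E_\mu$, there is a first nonzero coefficient $A_j$, and $e_j<\mu$. It follows that $h\in E_{e_j}$ and $g\in E_{e_j+\gamma}$. The same argument with $\mu=e_j+\gamma$ gives \eqref{asym} with $\alpha=A_j$.
\end{proof}

\begin{rem}
Start from any multi-soliton $v_0$, and let $v_j$ be given by \eqref{asym} with $v=v_{j-1}$ and $\alpha=\alpha_j$, for $j=1,\ldots,N$. The map $(\alpha_1,\ldots,\alpha_N)\mapsto v_N$ is the parametrization used in \cite{combet}. It is bijective: by the converse statement, for any multi-soliton $u$ there is at each stage exactly one $\alpha_j$ such that $u-v_j=o(e^{-e_jt})$, and $u-v_N=o(e^{-e_Nt})$ forces $u=v_N$.
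\end{rem}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{le:flow}]
This is the contraction argument of \cite{kpv}. Let $S(t)=e^{-t\px^3}$ and $\tau\leq1$. Let $\mathcal X$ be the Banach space of $u\in C([-\tau,\tau],H^1)$ for which
\[
\|u\|_{\mathcal X}=\|u\|_{L^\infty_tH^1}+\|u_{xx}\|_{L^\infty_xL^2_t}+\|u\|_{L^2_xL^\infty_t}+\|u_x\|_{L^4_tL^\infty_x}
\]
is finite. The local smoothing, maximal function and Strichartz estimates of \cite{kpv1,kpv} state that, for $|t|\leq1$ and $s>\frac34$,
\[
\|\px S(t)f\|_{L^\infty_xL^2_t}\leq C\|f\|_{L^2},\qquad
\|S(t)f\|_{L^2_xL^\infty_t}+\|\px S(t)f\|_{L^4_tL^\infty_x}\leq C\|f\|_{H^s}.
\]
Hence $\|Su_0\|_{\mathcal X}\leq C_1\|u_0\|$. Next, $\|\px(u_1\cdots u_p)\|_{L^2_tH^1}\leq C\prod_i\|u_i\|_{\mathcal X}$. This follows from the Leibniz rule, the embedding $H^1\subset L^\infty$ and the inequalities
\[
\|u_{xx}v\|_{L^2_{t,x}}\leq\|u_{xx}\|_{L^\infty_xL^2_t}\|v\|_{L^2_xL^\infty_t},\qquad
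\|u_xv_x\|_{L^2_{t,x}}\leq C\|u_x\|_{L^4_tL^\infty_x}\|v_x\|_{L^\infty_tL^2_x}.
\]
By Minkowski's inequality, the symmetric $p$-linear map
\[
\mathcal N(u_1,\ldots,u_p)=-\int_0^tS(t-s)\px(u_1\cdots u_p)(s)\,ds
\]
therefore has norm at most $C\tau^{1/2}$ on $\mathcal X$.

For $\tau$ small depending on $r$, and $\|u_0\|<r$, the map $u\mapsto Su_0+\mathcal N(u,\ldots,u)$ preserves the ball of radius $2C_1r$ in $\mathcal X$, where its differential has norm at most $\frac12$. By the implicit function theorem, its fixed point is a smooth function of $u_0$. Differentiating the equation expresses each derivative through $S$, $\mathcal N$, the derivatives of lower order and $(\mathrm{Id}-p\,\mathcal N(u,\ldots,u,\cdot))^{-1}$. By induction, each derivative is bounded.

If $u_0\in H^4$, then $y\mapsto u_0(\cdot+y)$ is $C^3$ with values in $H^1$. Since the solution map commutes with translations, the chain rule shows that $u\in C([-\tau,\tau],H^4)$, with the stated bound. Finally, $H^4$ solutions are unique, so by density and continuity these solutions coincide with those of \cite{kpv}.
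\end{proof}

\end{document}
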